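\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Rf}{\mathscr S}
\newcommand{\de}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gmod}{\text{-gmod}}

\title[The range of quantum affine Schur--Weyl duality]
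{Separation of simple modules and the range of quantum affine Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 81R50, 18M05}
\keywords{Quantum affine algebra, quiver Hecke algebra, R-matrix, duality datum}

\begin{document}

\begin{abstract}
Let $U_q'(\g)$ be a quantum affine algebra of arbitrary type, and let $\D$ be the right dual functor on its Hernandez--Leclerc category. We prove that a simple module $M$ comes from a quiver Hecke algebra, through the Schur--Weyl functor of some complete duality datum, if and only if $\D^kM\otimes M$ is simple for all $k\ge2$. This follows from a separation theorem: two bounded families of simple modules are strongly unmixed if and only if they lie on opposite sides of the PBW order of some complete duality datum. We also deduce that the tensor product of any strongly unmixed sequence of simple modules has a simple head. No module is assumed to be real.
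\end{abstract}

\maketitle

\section*{Introduction}

Kang, Kashiwara and Kim (\cite{KKK18}) attached to a family of modules over a quantum affine algebra $U_q'(\g)$ a quiver Hecke algebra $R$ and a tensor functor from $R$-modules to $U_q'(\g)$-modules. In \cite{KKK15} they showed, in types $A^{(1)}_n$ and $D^{(1)}_n$, that a suitable family gives an exact functor to the category $\CC_Q$ of \cite{HL15} which preserves simple modules. This functor and its analogues in the other types are now known to give equivalences of categories (\cite{Fuj22,Nao21}).

The categories $\CC_Q$ are a small part of the Hernandez--Leclerc category $\CC^0_\g$. Kashiwara, Kim, Oh and Park (\cite{KKOP24}) enlarged the supply of functors. Each \emph{complete duality datum} $\DD$ gives an exact tensor functor $\F_\DD\colon R\gmod\to\CC^0_\g$ which preserves simple modules, and new data are produced from old ones by reflections. Except in rank one, infinitely many data arise in this way, even up to powers of the right dual $\D$, and they reach modules which lie in no $\CC_Q$. It is natural to ask which modules are reached. A necessary condition is known: the invariant $\de(M,N)$, which counts poles of normalized R-matrices, satisfies $\de(\D^kM,M)=0$ for $k\ge2$ whenever $M$ is a simple module in the image of some $\F_\DD$.

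We show that this condition is also sufficient, in every untwisted and twisted type.

\medskip\noindent
\textbf{Theorem A.} \emph{For simple modules $M_1,\dots,M_r$ in $\CC^0_\g$, the following conditions are equivalent.}
\begin{enumerate}[(i)]
\item \emph{There is a complete duality datum $\DD$ such that each $M_s$ is the image of a simple $R$-module under $\F_\DD$.}
\item \emph{$\de(\D^kM_s,M_t)=0$ for all $s,t$ and all $k\ge2$.}
\item \emph{$\D^kM_s\otimes M_t$ is simple for all $s,t$ and all $k\ge2$.}
\end{enumerate}

\medskip
Theorem A is a special case of a separation theorem. A datum $\DD$ divides $\CC^0_\g$ into levels, level $p$ being generated by the $p$-th duals of the members of $\DD$. Following \cite{KKOP24}, a pair $(X,Y)$ of simple modules is called \emph{strongly unmixed} if $\de(\D^kX,Y)=0$ for all $k\ge1$. This holds whenever $X$ has levels $\ge1$ and $Y$ has levels $\le0$. We prove that there are no other examples.

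\medskip\noindent
\textbf{Theorem B.} \emph{Let $\X$ and $\Y$ be finite sets of simple modules such that every pair in $\X\times\Y$ is strongly unmixed. Then any complete duality datum can be moved by reflections to one for which all modules in $\X$ have levels $\ge1$ and all modules in $\Y$ have levels $\le0$.}

\medskip
Finiteness can be weakened to boundedness (Theorem~\ref{thm:sep}). As a consequence, the poles of R-matrices determine exactly which ranges of levels a finite family of simple modules can occupy simultaneously (Theorem~\ref{thm:windows}). Another consequence does not mention duality data at all.

\medskip\noindent
\textbf{Theorem C.} \emph{Let $M_1,\dots,M_r$ be simple modules in $\CC^0_\g$ such that $(M_s,M_t)$ is strongly unmixed for $s<t$. Then $M_1\otimes\cdots\otimes M_r$ has a simple head, and this head is isomorphic to the socle of $M_r\otimes\cdots\otimes M_1$.}

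\medskip
For real modules, the conclusion of Theorem C is known under the weaker hypothesis $\de(\D M_s,M_t)=0$ (\cite{KKKO15,KKOP24}). The point here is that all the $M_s$ may be imaginary; such modules exist by \cite{Lec03}. The cyclicity theorems of \cite{Cha02,Kas02,Her19} also give simple heads, under hypotheses tied to the standard highest weight structure.

Our proofs rest on the PBW theory of \cite{KKOP24}. The idea of shortening an object by twisting at one of its ends comes from the study of spherical objects in triangulated categories (\cite{IU05,BDL23}). In particular, Theorem A is a monoidal counterpart of the theorem of Hara and Wemyss (\cite{HW}) that, in the Dynkin case, an object without negative self-extensions can be twisted into the standard heart. The sets $I_\pm$ of \S\,\ref{subsec:ends} are modeled on the crystal operators of \cite{KP22}. We use no triangulated category. What replaces the non-vanishing of a morphism between extreme cohomologies is the construction of a pole in Proposition~\ref{prop:pole}.

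We should say what is not done here. The main open problem on these categories is the conjecture of Hernandez and Leclerc (\cite{HL10}) that every real simple module is a cluster monomial; see \cite{Sak26} for the acyclic case. We did not succeed in proving it, and the results above, which are narrower, do not settle it.

Section 1 collects facts on R-matrices, and Section 2 states the results of \cite{KKOP24} which we use. Section 3 studies the levels of a duality datum. The three theorems are proved in Section 4.

\section{Quantum affine algebras and R-matrices}

\subsection{The category $\CC^0_\g$}
Let $U_q'(\g)$ be an untwisted or twisted quantum affine algebra over the algebraic closure $\mathbf k$ of $\mathbb C(q)$. Its finite-dimensional integrable modules form a rigid monoidal abelian category with a commutative Grothendieck ring. We work in the Hernandez--Leclerc subcategory $\CC^0_\g$ (see \cite{HL10,KKOP24}), which is stable under subquotients, extensions, tensor products and duals. For a subcategory $\CC$, we write $\Irr\CC$ for the set of its simple modules up to isomorphism. The head of $M\otimes N$ is denoted by $M\nabla N$, and the trivial module by $\one$.

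The right dual $\D$ is an exact contravariant functor with $\D(M\otimes N)\simeq\D N\otimes\D M$. We have
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(M\otimes A,B)&\simeq\Hom(A,\D M\otimes B),\\
\Hom(A\otimes\D M,B)&\simeq\Hom(A,B\otimes M).
\end{aligned}
\end{equation}
If all composition factors of a module are trivial, then it is a direct sum of copies of $\one$. Indeed its only weight is $0$, so all $e_i$ and $f_i$ act by zero.

\begin{lemma}[\cite{KKKO15}]\label{lem:nonzero}
Let $L$ be simple, and let $f\colon A\to M\otimes L$ and $g\colon L\otimes N\to B$ be non-zero homomorphisms. Then $(M\otimes g)\circ(f\otimes N)\colon A\otimes N\to M\otimes B$ is non-zero.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, $f$ corresponds to an epimorphism $\D^{-1}M\otimes A\to L$, and $g$ corresponds to a monomorphism $L\to B\otimes\D^{-1}N$. Their composition is non-zero, and it corresponds to the homomorphism in question.
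\end{proof}

\subsection{The invariant $\de$}
For simple modules $M$ and $N$, let $d_{M,N}(z)$ be the denominator of the normalized R-matrix $R^{\rm norm}_{M,N}(z)$. Let $\de(M,N)\in\Z_{\ge0}$ be the order of vanishing of $d_{M,N}(z)\,d_{N,M}(z^{-1})$ at $z=1$.

\begin{prop}\label{prop:d}
Let $M$, $M'$ and $N$ be simple modules.
\begin{enumerate}[\rm(i)]
\item $\de(M,N)=\de(N,M)=\de(\D M,\D N)$.
\item If $S$ is a composition factor of $M\otimes M'$, then $\de(S,N)\le\de(M,N)+\de(M',N)$.
\item If $\de(M,N)=0$, then $M\otimes N\simeq N\otimes M$.
\item If $M\otimes N$ is simple, then $\de(M,N)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) and (ii), see \cite[\S\S\,3--4]{KKOP20}. In (iii), the two normalized R-matrices are regular at $z=1$ and are inverse to each other.

For (iv), suppose that $R^{\rm norm}_{M,N}(z)$ has a pole at $z=1$. Its leading coefficient is a non-zero homomorphism out of $M\otimes N$ which kills the product of the dominant extremal weight vectors. This is impossible if $M\otimes N$ is simple. The module $N\otimes M$ has the same class in the Grothendieck ring, so it is simple as well, and the same argument applies to it.
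\end{proof}

\section{Schur--Weyl duality functors and PBW theory}

The results of this section are taken from \cite[\S\S\,4--6]{KKOP24}.

\subsection{Duality data}
Let $(c_{ij})_{i,j\in J}$ be a Cartan matrix of simply-laced finite type. Let $R$ be the associated symmetric quiver Hecke algebra over $\mathbf k$, let $R\gmod$ be its category of finite-dimensional graded modules with the convolution product $\circ$, and let $L(i)$ $(i\in J)$ be the one-dimensional simple modules.

A simple module $L$ is \emph{real} if $L\otimes L$ is simple. It is a \emph{root module} if moreover $\de(L,\D^kL)=\delta(k=\pm1)$. A \emph{strong duality datum} is a family $\DD=\{L_i\}_{i\in J}$ of root modules in $\CC^0_\g$ such that
\[
\de(L_i,\D^kL_j)=-\delta(k=0)\,c_{ij}\qquad(i\ne j,\ k\in\Z).
\]

\begin{theorem}[\cite{KKK18,KKOP24}]\label{thm:functor}
A strong duality datum $\DD$ gives an exact tensor functor $\F_\DD\colon R\gmod\to\CC^0_\g$ with $\F_\DD(L(i))\simeq L_i$. It sends simple modules to simple modules, and it is injective on their isomorphism classes up to grading shift.
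\end{theorem}

Every simple $R$-module is, up to grading shift, a quotient of some $L(j_1)\circ\cdots\circ L(j_n)$. Hence its image is a quotient of $L_{j_1}\otimes\cdots\otimes L_{j_n}$.

The datum is \emph{complete} if every simple module in $\CC^0_\g$ is the head of a product
$\cdots\otimes\D M_1\otimes M_0\otimes\D^{-1}M_{-1}\otimes\cdots$,
where the $M_p$ are images of simple $R$-modules under $\F_\DD$, almost all trivial. Complete data exist in every type; the data underlying the categories $\CC_Q$ are examples. From now on, \emph{datum} means complete duality datum.

For $i\in J$, the \emph{reflection} $\Rf_i\DD$ is the family whose $j$-th member is
\[
\D L_i\ \text{ if } j=i,\qquad L_i\nabla L_j\ \text{ if } c_{ij}=-1,\qquad L_j\ \text{ otherwise}.
\]
It is again a datum with the same Cartan matrix, and $\Rf_i$ is an invertible operation on data. The \emph{orbit} of $\DD$ is the set of data obtained from it by the operations $\Rf_i^{\pm1}$.

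\subsection{Standard modules}
Let $w_0$ be the longest element of the Weyl group of $(c_{ij})$, let $\ell$ be its length, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. Fix a reduced word $\mathbf i=(i_1,\dots,i_\ell)$ of $w_0$, and set $\beta_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$.

The \emph{affine cuspidal modules} $S_r$ $(r\in\Z)$ of $(\DD,\mathbf i)$ are defined as follows. For $1\le r\le\ell$, the module $S_r$ is the image under $\F_\DD$ of the cuspidal $R$-module of weight $\beta_r$. In general $S_{r+\ell}=\D S_r$. Note that
\begin{equation}\label{eq:simple-root}
S_r\simeq L_j\quad\text{if }\beta_r=\alpha_j .
\end{equation}

Let $Z$ be the set of finitely supported sequences $a=(a_r)_{r\in\Z}$ of non-negative integers, and let $e_r\in Z$ be the unit vectors. For $a\in Z$, set
\begin{align*}
P(a)&=\cdots\otimes S_1^{\otimes a_1}\otimes S_0^{\otimes a_0}\otimes S_{-1}^{\otimes a_{-1}}\otimes\cdots,\\
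P^{\rm rev}(a)&=\cdots\otimes S_{-1}^{\otimes a_{-1}}\otimes S_0^{\otimes a_0}\otimes S_1^{\otimes a_1}\otimes\cdots.
\end{align*}

\begin{theorem}[\cite{KKOP24}]\label{thm:PBW}
\hfill
\begin{enumerate}[\rm(a)]
\item The head $V(a)$ of $P(a)$ is simple and isomorphic to the socle of $P^{\rm rev}(a)$. The map $a\mapsto V(a)$ is a bijection from $Z$ to $\Irr\CC^0_\g$.
\item The module $V(a)$ occurs once in $P(a)$. If $V(c)$ is another composition factor, then $c_r<a_r$ both for the largest and for the smallest $r$ with $c_r\ne a_r$.
\item The affine cuspidal modules of $\bigl(\Rf_{i_1}\DD,(i_2,\dots,i_\ell,i_1^*)\bigr)$ are $S'_r=S_{r+1}$.
\end{enumerate}
\end{theorem}

For $a\in Z$, define $a^+$ by $a^+_{r+\ell}=a_r$. Since $\D P^{\rm rev}(a)\simeq P(a^+)$, part (a) gives
\begin{equation}\label{eq:shift}
\D V(a)\simeq V(a^+).
\end{equation}

\section{The levels of a duality datum}

\subsection{The categories $\CC^{\ge p}$ and $\CC^{\le p}$}
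Let $\CC^{\ge p}(\DD)$ (resp.\ $\CC^{\le p}(\DD)$) be the smallest full subcategory which is stable under subquotients, extensions and tensor products, and which contains $\one$ and all $\D^kL_j$ with $j\in J$ and $k\ge p$ (resp.\ $k\le p$). Set $\CC^{[p,p']}(\DD)=\CC^{\ge p}(\DD)\cap\CC^{\le p'}(\DD)$. These categories do not involve a reduced word, and $\D$ raises all the superscripts by one. We omit $\DD$ from the notation when it is fixed.

\begin{prop}\label{prop:support}
For any reduced word $\mathbf i$ of $w_0$ and any $a\in Z$, we have
\begin{align*}
V(a)\in\CC^{\ge p}&\iff\supp a\subset[p\ell+1,\infty),\\
V(a)\in\CC^{\le p}&\iff\supp a\subset(-\infty,(p+1)\ell].
\end{align*}
The simple modules in $\CC^{[0,0]}$ are exactly the images of the simple $R$-modules under $\F_\DD$.
\end{prop}

\begin{proof}
Let $K\subset\Z$ be an interval, and let $\CC_K$ be the category of modules all of whose composition factors $V(a)$ satisfy $\supp a\subset K$. The Grothendieck ring is commutative, so every composition factor of $V(a)\otimes V(c)$ occurs in $P(a+c)$. By Theorem~\ref{thm:PBW}\,(b), the category $\CC_K$ is stable under tensor products.

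Take $K=[p\ell+1,\infty)$. By \eqref{eq:simple-root}, $\CC_K$ contains $\D^kL_j$ for $k\ge p$, and hence it contains $\CC^{\ge p}$. Conversely, for $1\le r\le\ell$ the module $S_{r+k\ell}=\D^kS_r$ is a subquotient of a tensor product of modules $\D^kL_j$. Hence $\CC_K\subset\CC^{\ge p}$. The second equivalence is proved in the same way.

If $\supp a\subset[1,\ell]$, then $P(a)$ is the image of an $R$-module, so its composition factors are images of simple $R$-modules by Theorem~\ref{thm:functor}. Conversely, such an image is a quotient of a product of the $L_j$, so it lies in $\CC^{[0,0]}$.
\end{proof}

In particular, every module lies in some $\CC^{[p,p']}$, and $\one$ is the only simple module in $\CC^{\ge1}\cap\CC^{\le0}$.

\begin{definition}
A set of simple modules is \emph{bounded below} (resp.\ \emph{above}) if it is contained in some $\CC^{\ge p}(\DD)$ (resp.\ $\CC^{\le p}(\DD)$). It is \emph{bounded} if it is bounded below and above.
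\end{definition}

Finite sets are bounded. The definition does not depend on $\DD$. Indeed, the members of another datum $\DD'$ lie in $\CC^{[-c,c]}(\DD)$ for some $c$, and then $\CC^{\ge p}(\DD')\subset\CC^{\ge p-c}(\DD)$ and $\CC^{\le p}(\DD')\subset\CC^{\le p+c}(\DD)$.

\begin{lemma}\label{lem:reflect}
\hfill
\begin{enumerate}[\rm(i)]
\item $\CC^{\le p}(\DD)\subset\CC^{\le p}(\Rf_i\DD)$ for all $i\in J$ and $p\in\Z$.
\item For every $s\in\Z$, the orbit of $\DD$ contains a datum $\DD'$ such that $\CC^{\ge p}(\DD')=\CC^{\ge p+s}(\DD)$ and $\CC^{\le p}(\DD')=\CC^{\le p+s}(\DD)$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a reduced word with $i_1=i$. By Theorem~\ref{thm:PBW}\,(c), passing to $\Rf_i\DD$ moves the support of every simple module down by one. So (i) follows from Proposition~\ref{prop:support}. Likewise $\Rf_{i_\ell}\cdots\Rf_{i_1}$ moves supports down by $\ell$. Its powers give (ii).
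\end{proof}

\begin{lemma}\label{lem:pair}
Let $M=V(a)\in\CC^{\ge1}$ and $N=V(c)\in\CC^{\le0}$.
\begin{enumerate}[\rm(i)]
\item The pair $(M,N)$ is strongly unmixed.
\item The head of $M\otimes N$ and the socle of $N\otimes M$ are both isomorphic to $V(a+c)$.
\item If $\de(M,N)=0$, then $M\otimes N\simeq V(a+c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of a datum, $\de(\D^pL_i,\D^{p'}L_j)=0$ if $p-p'\ge2$. For $k\ge1$, the module $\D^kM$ is a composition factor of a product of modules $\D^pL_i$ with $p\ge2$. The module $N$ is a composition factor of a product of modules $\D^{p'}L_j$ with $p'\le0$. So (i) follows from Proposition~\ref{prop:d}\,(i), (ii).

The support of $a$ lies above that of $c$. Hence $M\otimes N$ is a quotient of $P(a+c)$, and $N\otimes M$ is a submodule of $P^{\rm rev}(a+c)$. This gives (ii).

If $\de(M,N)=0$, then $M\otimes N\simeq N\otimes M$. The head and the socle of this module are both $V(a+c)$, which occurs in it only once. Hence it is simple.
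\end{proof}

\subsection{The two ends of a simple module}\label{subsec:ends}
For simple modules $X\in\CC^{\ge0}$ and $Y\in\CC^{\le0}$, set
\begin{align*}
I_-(X;\DD)&=\{i\in J\,;\,X\text{ is a quotient of }X'\otimes L_i\text{ for some }X'\in\CC^{\ge0}\},\\
I_+(Y;\DD)&=\{i\in J\,;\,Y\text{ is a quotient of }L_i\otimes Y'\text{ for some }Y'\in\CC^{\le0}\}.
\end{align*}
Replacing $X'$ and $Y'$ by suitable composition factors, we may always take them to be simple. Note that $i$ belongs to both $I_-(L_i;\DD)$ and $I_+(L_i;\DD)$.

\begin{lemma}\label{lem:ends}
Let $X\in\CC^{\ge0}(\DD)$ and $Y\in\CC^{\le0}(\DD)$ be simple.
\begin{enumerate}[\rm(i)]
\item If $Y\notin\CC^{\le-1}(\DD)$, then $I_+(Y;\DD)\ne\emptyset$.
\item If $X\notin\CC^{\ge1}(\DD)$, then $I_-(X;\DD)\ne\emptyset$.
\item If $i\notin I_-(X;\DD)$, then $X\in\CC^{\ge0}(\Rf_i\DD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=V(c)$. In (i), the largest element $r$ of $\supp c$ lies in $[1,\ell]$, and $P(c)=S_r\otimes P(c-e_r)$. The module $S_r$ is a quotient of some $L_{j_1}\otimes\cdots\otimes L_{j_n}$ with $n\ge1$. Hence $j_1\in I_+(Y;\DD)$. The proof of (ii) is the same, using the smallest element of the support.

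For (iii), take a reduced word with $i_1=i$ and write $X=V(a)$. If $a_1>0$, then $P(a)=P(a-e_1)\otimes L_i$, contrary to the hypothesis. So $\supp a\subset[2,\infty)$, and we conclude by Theorem~\ref{thm:PBW}\,(c) and Proposition~\ref{prop:support}.
\end{proof}

The next proposition produces a pole from two matching ends.

\begin{prop}\label{prop:pole}
Let $X\in\CC^{\ge0}$ and $Y\in\CC^{\le0}$ be simple. If $I_-(X;\DD)\cap I_+(Y;\DD)\ne\emptyset$, then $\de(\D X,Y)>0$.
\end{prop}

\begin{proof}
Let $i$ lie in the intersection, and take a reduced word with $i_1=i$, so that $S_1=L_i$. There are epimorphisms
\[
V(a)\otimes L_i\to X\qquad\text{and}\qquad g\colon L_i\otimes V(c')\to Y,
\]
with $\supp a\subset[1,\infty)$ and $\supp c'\subset(-\infty,\ell]$. Write $Y=V(c)$.

The module $X$ is a quotient of $P(a)\otimes S_1=P(a+e_1)$, so $X\simeq V(a+e_1)$. By \eqref{eq:shift}, $\D X\simeq V(a^++e_{\ell+1})$ is a quotient of $P(a^+)\otimes\D L_i$. By \eqref{eq:adj}, this gives a non-zero homomorphism $f\colon P(a^+)\to\D X\otimes L_i$. Lemma~\ref{lem:nonzero} shows that the composition
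\[
\varphi\colon P(a^+)\otimes V(c')\xrightarrow{\ f\otimes V(c')\ }\D X\otimes L_i\otimes V(c')\xrightarrow{\ \D X\otimes g\ }\D X\otimes Y
\]
is non-zero.

Suppose that $\de(\D X,Y)=0$. By Lemma~\ref{lem:pair}\,(iii), the target of $\varphi$ is the simple module $V(b)$ with $b=a^++e_{\ell+1}+c$. The source of $\varphi$ is a quotient of $P(b')$ with $b'=a^++c'$. Hence $V(b)$ is a composition factor of $P(b')$.

But $c$ and $c'$ are supported in $(-\infty,\ell]$. So the largest index at which $b$ and $b'$ differ is $\ell+1$, and $b_{\ell+1}>b'_{\ell+1}$. This contradicts Theorem~\ref{thm:PBW}\,(b).
\end{proof}

For sets $\X$ and $\Y$ of simple modules, let $\X^\perp$ be the set of simple $Y$ such that $(X,Y)$ is strongly unmixed for all $X\in\X$. Let ${}^\perp\Y$ be the set of simple $X$ such that $(X,Y)$ is strongly unmixed for all $Y\in\Y$.

\begin{corollary}\label{cor:perp}
We have $(\Irr\CC^{\ge1})^\perp=\Irr\CC^{\le0}$ and ${}^\perp(\Irr\CC^{\le0})=\Irr\CC^{\ge1}$.
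\end{corollary}

\begin{proof}
The inclusions $\supset$ are Lemma~\ref{lem:pair}\,(i).

Let $Y\notin\CC^{\le0}$ be simple, and let $m\ge1$ be minimal with $Y\in\CC^{\le m}$. Choose $i\in I_+(\D^{-m}Y;\DD)$. Then $\de(\D^m(\D L_i),Y)=\de(\D L_i,\D^{-m}Y)>0$, so $(\D L_i,Y)$ is not strongly unmixed.

Let $X\notin\CC^{\ge1}$ be simple, and let $p\le0$ be maximal with $X\in\CC^{\ge p}$. Choose $i\in I_-(\D^{-p}X;\DD)$. Then $\de(\D X,\D^pL_i)>0$, so $(X,\D^pL_i)$ is not strongly unmixed.
\end{proof}

\subsection{Heads}
In the following lemma, $N$ need not be simple.

\begin{lemma}\label{lem:head}
Let $M\in\CC^{\ge1}$ be simple, and let $N\in\CC^{\le0}$ have a simple head $N_0$. Then $M\otimes N$ has a simple head, namely $M\nabla N_0$.
\end{lemma}

\begin{proof}
Let $V(b)$ be any simple module. Write $b=a+c$ with $M'=V(a)\in\CC^{\ge1}$ and $N'=V(c)\in\CC^{\le0}$. By Lemma~\ref{lem:pair}, $V(b)$ is the socle of $N'\otimes M'$, and $\de(\D M,N')=0$. Using \eqref{eq:adj} and Proposition~\ref{prop:d}\,(iii), we obtain
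\begin{align*}
\Hom(M\otimes N,V(b))&\subset\Hom(M\otimes N,N'\otimes M')\\
&\simeq\Hom(N,\D M\otimes N'\otimes M')\\
&\simeq\Hom(N,N'\otimes\D M\otimes M')\\
&\simeq\Hom(\D^{-1}N'\otimes N,\ \D M\otimes M').
\end{align*}
In the last space, the source lies in $\CC^{\le0}$ and the target lies in $\CC^{\ge1}$. The image of any homomorphism therefore has only trivial composition factors, and so it is a direct sum of copies of $\one$. Hence the last space is
\[
\Hom(\D^{-1}N'\otimes N,\one)\otimes\Hom(\one,\D M\otimes M')\simeq\Hom(N,N')\otimes\Hom(M,M').
\]
It vanishes unless $M'\simeq M$ and $N'\simeq N_0$. In that case it is one-dimensional, and $V(b)\simeq M\nabla N_0$.
\end{proof}

\section{The separation theorem and its consequences}

\subsection{Separation}
The following theorem contains Theorem B.

\begin{theorem}\label{thm:sep}
Let $\X$ and $\Y$ be sets of simple modules in $\CC^0_\g$, with $\X$ bounded below and $\Y$ bounded above. Let $\DD_0$ be a datum. The following conditions are equivalent.
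\begin{enumerate}[\rm(i)]
\item Every pair in $\X\times\Y$ is strongly unmixed.
\item $\D^kX\otimes Y$ is simple for all $X\in\X$, $Y\in\Y$ and $k\ge1$.
\item There is a datum $\DD$ in the orbit of $\DD_0$ with $\X\subset\CC^{\ge1}(\DD)$ and $\Y\subset\CC^{\le0}(\DD)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:pair}\,(i), (iii) show that (iii) implies (ii). Proposition~\ref{prop:d}\,(iv) shows that (ii) implies (i).

Assume (i). By Lemma~\ref{lem:reflect}\,(ii), the orbit of $\DD_0$ contains a datum $\DD$ such that
\begin{equation}\label{eq:m}
\X\subset\CC^{\ge1}(\DD)\quad\text{and}\quad\Y\subset\CC^{\le m}(\DD)
\end{equation}
for some $m\ge0$. It suffices to show that, if $m\ge1$, then at most $\ell$ reflections lead to a datum satisfying \eqref{eq:m} with $m-1$ in place of $m$.

We construct $j_1,j_2,\ldots\in J$ so that the data $\DD^{(t)}=\Rf_{j_t}\cdots\Rf_{j_1}\DD$ satisfy
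\begin{enumerate}
\item[$({\rm A}_t)$] $\X\subset\CC^{\ge1}(\DD^{(t)})$,
\item[$({\rm B}_t)$] the word $(j_1,\dots,j_t)$ is reduced.
\end{enumerate}
Both conditions hold for $t=0$. Assume that they hold for some $t$. By Lemma~\ref{lem:reflect}\,(i), we have $\Y\subset\CC^{\le m}(\DD^{(t)})$. If $\Y\subset\CC^{\le m-1}(\DD^{(t)})$, we are done. Otherwise choose $Y\in\Y$ outside $\CC^{\le m-1}(\DD^{(t)})$, and set $Y_0=\D^{-m}Y$. By Lemma~\ref{lem:ends}\,(i), we can choose
\[
j\in I_+(Y_0;\DD^{(t)}).
\]
We set $j_{t+1}=j$ and check the two conditions.

\smallskip\noindent
\emph{Condition $({\rm A}_{t+1})$.}
Let $X\in\X$, and set $X_0=\D^{-1}X\in\CC^{\ge0}(\DD^{(t)})$. Since $m\ge1$, hypothesis (i) gives
\[
\de(\D X_0,Y_0)=\de(\D^mX,Y)=0 .
\]
By Proposition~\ref{prop:pole}, $j\notin I_-(X_0;\DD^{(t)})$. By Lemma~\ref{lem:ends}\,(iii), $X_0\in\CC^{\ge0}(\DD^{(t+1)})$. Hence $X\in\CC^{\ge1}(\DD^{(t+1)})$.

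\smallskip\noindent
\emph{Condition $({\rm B}_{t+1})$.}
Set $w=s_{j_1}\cdots s_{j_t}$. Extend $(j_1,\dots,j_t)$ to a reduced word $\mathbf i$ of $w_0$. Let $\beta_r$ and $S_r$ be the roots and the affine cuspidal modules of $(\DD,\mathbf i)$.

Apply Theorem~\ref{thm:PBW}\,(c) $t$ times. The affine cuspidal modules of $\DD^{(t)}$ for the reduced word $(i_{t+1},\dots,i_\ell,i_1^*,\dots,i_t^*)$ are the modules $S_{t+r}$ $(r\in\Z)$. The roots $\gamma_1,\dots,\gamma_\ell$ of this word satisfy
\[
w\gamma_r=\beta_{t+r}\qquad\text{for }1\le r\le\ell-t .
\]
Let $r$ be the index with $\gamma_r=\alpha_j$. By \eqref{eq:simple-root}, the $j$-th member of $\DD^{(t)}$ is $S_{t+r}$. Proposition~\ref{prop:pole}, applied to the datum $\DD^{(t)}$, gives
\[
\de(\D S_{t+r},Y_0)>0 .
\]
On the other hand, $Y_0\in\CC^{\le0}(\DD)$ by \eqref{eq:m}. So Lemma~\ref{lem:pair}\,(i), applied to the datum $\DD$, shows that $S_{t+r}\notin\CC^{\ge1}(\DD)$. This means that $t+r\le\ell$. Therefore $w\alpha_j=\beta_{t+r}$ is a positive root, and $(j_1,\dots,j_t,j)$ is reduced.

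\smallskip
A reduced word has length at most $\ell$, so the construction stops for some $t\le\ell$.
\end{proof}

The theorem also identifies the subcategories which are defined by the absence of poles.

\begin{corollary}\label{cor:cuts}
Let $\DD_0$ be a datum. Let $\X$ be a set of simple modules which is bounded below and contains $\Irr\CC^{\ge p}(\DD_0)$ for some $p$. Then there is a datum $\DD$ in the orbit of $\DD_0$ such that
\[
\X^\perp=\Irr\CC^{\le0}(\DD)\quad\text{and}\quad{}^\perp(\X^\perp)=\Irr\CC^{\ge1}(\DD).
\]
In particular, for any two data $\DD'$ and $\DD''$, there is a datum $\DD$ with $\CC^{\le0}(\DD')\cap\CC^{\le0}(\DD'')=\CC^{\le0}(\DD)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:perp}, $\X^\perp$ is contained in $\CC^{\le p-1}(\DD_0)$. Let $\DD$ separate $\X$ from $\X^\perp$. Then $\X^\perp\subset\Irr\CC^{\le0}(\DD)$, and the opposite inclusion holds because $\X\subset\CC^{\ge1}(\DD)$. The second equality follows from Corollary~\ref{cor:perp}. For the last assertion, take $\DD_0=\DD'$ and $\X=\Irr\CC^{\ge1}(\DD')\cup\Irr\CC^{\ge1}(\DD'')$.
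\end{proof}

\subsection{The range of the functors $\F_\DD$}
The next theorem contains Theorem A.

\begin{theorem}\label{thm:range}
For a bounded set $\ZZ$ of simple modules in $\CC^0_\g$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item There is a datum $\DD$ such that $\ZZ$ consists of images of simple $R$-modules under $\F_\DD$.
\item $\de(\D^kM,N)=0$ for all $M,N\in\ZZ$ and $k\ge2$.
\item $\D^kM\otimes N$ is simple for all $M,N\in\ZZ$ and $k\ge2$.
\end{enumerate}
The datum in {\rm(i)} can be found in any prescribed orbit. Moreover, the sets $\Irr\CC^{[0,0]}(\DD)$ are exactly the maximal bounded sets satisfying {\rm(ii)}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:support}, condition (i) says that $\D\ZZ\subset\CC^{\ge1}(\DD)$ and $\ZZ\subset\CC^{\le0}(\DD)$. So the equivalence, and the assertion on orbits, are Theorem~\ref{thm:sep} for $\X=\D\ZZ$ and $\Y=\ZZ$.

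It remains to show that $\Irr\CC^{[0,0]}(\DD)$ is maximal. Suppose that (ii) still holds after a simple module $M$ is added to this set. Then for all $j\in J$ and $k\ge2$ we have $\de(\D^kL_j,M)=\de(\D^kM,L_j)=0$. By Proposition~\ref{prop:d}\,(i), (ii), it follows that $M\in(\Irr\CC^{\ge1})^\perp$ and $\D M\in{}^\perp(\Irr\CC^{\le0})$. Corollary~\ref{cor:perp} gives $M\in\CC^{[0,0]}$.
\end{proof}

Thus a finite family lies in the image of a single functor as soon as each pair of its members does. The simple $R$-modules correspond to the upper global basis (\cite{VV11,R12}). So, when (ii) holds, the composition multiplicities in all tensor products of members of $\ZZ$ are given by products of upper global basis elements of simply-laced finite type at $q=1$.

For modules outside the range of every $\F_\DD$, the same argument tells how many levels are needed.

\begin{theorem}\label{thm:windows}
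Let $M_1,\dots,M_r$ be simple modules in $\CC^0_\g$, and let $a_s\le b_s$ $(1\le s\le r)$ be integers. There is a datum $\DD$ with $M_s\in\CC^{[a_s,b_s]}(\DD)$ for all $s$ if and only if
\[
\de(\D^kM_s,M_t)=0\qquad\text{for all $s,t$ and all }k\ge b_t-a_s+2 .
\]
In particular, for a non-trivial simple module $M$, the least number of consecutive levels containing $M$, over all data, is
\[
\kappa(M)=\max\{k\in\Z\,;\,\de(\D^kM,M)>0\}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:sep} to $\X=\{\D^{1-a_s}M_s\}_s$ and $\Y=\{\D^{-b_t}M_t\}_t$.

If $(M,M)$ were strongly unmixed, then $M$ would lie in $\CC^{\ge1}(\DD)\cap\CC^{\le0}(\DD)$ for some $\DD$, and so it would be trivial. Hence $\kappa(M)\ge1$. By the first part, $M\in\CC^{[a,b]}(\DD)$ for some $\DD$ if and only if $b-a+1\ge\kappa(M)$.
\end{proof}

\begin{example}
The number of levels for a fixed datum can be much larger than $\kappa(M)$. Suppose that $c_{ij}=-1$, and take a reduced word beginning with $(i,j)$. By Theorem~\ref{thm:PBW}\,(c), we have $S_2=L_i\nabla L_j$. For $n\ge1$, the $j$-th member of $\Rf_i^n\DD$ is
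\[
M_n=\D^{n-1}L_i\,\nabla\bigl(\cdots\nabla(\D L_i\,\nabla S_2)\bigr)\simeq V\bigl(e_2+e_{\ell+1}+\cdots+e_{(n-1)\ell+1}\bigr).
\]
It occupies $n$ levels of $\DD$, while $\kappa(M_n)=1$. Up to powers of $\D$, there are only finitely many categories $\CC_Q$ in $\CC^0_\g$, and the simple modules of each form a bounded set. So for large $n$ the module $M_n$ lies in none of them.
\end{example}

\subsection{Tensor products of strongly unmixed modules}
We finish with Theorem C.

\begin{theorem}\label{thm:head}
Let $M_1,\dots,M_r$ be simple modules in $\CC^0_\g$ such that $(M_s,M_t)$ is strongly unmixed for $s<t$.
\begin{enumerate}[\rm(i)]
\item The head of $M_1\otimes\cdots\otimes M_r$ and the socle of $M_r\otimes\cdots\otimes M_1$ are simple and isomorphic.
\item If $r=2$, then $M_1\otimes M_2$ is simple if and only if $\de(M_1,M_2)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i) by induction on $r$, the case $r=1$ being trivial. By Theorem~\ref{thm:sep}, there is a datum for which $M_1\in\CC^{\ge1}$ and $M_2,\dots,M_r\in\CC^{\le0}$. The module $N=M_2\otimes\cdots\otimes M_r$ lies in $\CC^{\le0}$, and by induction it has a simple head $N_0$. By Lemma~\ref{lem:head}, the head of $M_1\otimes N$ is the simple module $M_1\nabla N_0$.

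The sequence $\D M_1,\dots,\D M_r$ satisfies the same hypothesis, so $\D(M_r\otimes\cdots\otimes M_1)$ has a simple head. Hence $M_r\otimes\cdots\otimes M_1$ has a simple socle. By induction it contains $N_0\otimes M_1$, whose socle is $M_1\nabla N_0$ by Lemma~\ref{lem:pair}\,(ii).

Part (ii) follows from Lemma~\ref{lem:pair}\,(iii), applied to the same datum, and Proposition~\ref{prop:d}\,(iv).
\end{proof}

\end{document}
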